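\documentclass{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\esupp}{esupp}

\begin{document}

\title[Commutators and four-cycles]{On commutators and four-cycles\\ in graph groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Kambites' theorem that a right-angled Artin group
has four elements whose commutation graph is a four-cycle only if its
defining graph has an induced four-cycle. The required vertices are read off
from two commutators. The proof works directly from the presentation of the
group, and needs neither a normal form for its elements nor a description of
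its centralizers.
\end{abstract}

\maketitle

\section{Introduction}\label{sec_intro}

A \textit{graph group}, or \textit{right-angled Artin group}, has a generator
for each vertex of a graph and a commutation relation for each edge. As a
rule, its elements commute in many patterns which are not visible among its
generators. Kambites \cite[Theorem~3.7]{Kambites09} proved that the
four-cycle is an exception: if it occurs as the commutation graph of four
elements, then it occurs as an induced subgraph of the defining graph. One
can therefore tell from the graph whether the group contains a direct product
of non-abelian groups, and in particular whether it contains
$F_2 \times F_2$.

Kambites' proof starts from the Centralizer Theorem of Servatius
\cite{Servatius89}, and continues through five preliminary results and a
close analysis of cancellation in reduced words. Kim and Koberda \cite{Kim13}
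recovered the statement about $F_2 \times F_2$ from their theory of
\textit{extension graphs}, which draws on the Centralizer Theorem and on
mapping class groups; this is also the route taken in recent work of Abgrall,
Gurieva and Horbez \cite[Section~3.1]{Abgrall26}. The statement about four
elements then follows from the theorem of Baudisch \cite{Baudisch81} that two
non-commuting elements of a graph group generate a free group. Genevois has
recast the theory of Kim and Koberda in terms of quasi-median graphs
\cite{Genevois23}, and has characterised the presence of $F_2 \times F_2$ in
more general graph products \cite{Genevois26}.

In this paper we prove the full theorem without any of this theory. Suppose
that $a$, $b$, $c$ and $d$, in that cyclic order, have a four-cycle as their
commutation graph. We look only at the commutators $[a,c]$ and $[b,d]$, and
at each of these only up to conjugacy. Being a non-trivial commutator, each
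of them involves two non-adjacent vertices. Because translations of a line
commute, every vertex involved in the first turns out to be adjacent to every
vertex involved in the second. These two facts give the four-cycle. We never
have to bring two elements into a good position by the same conjugation,
which is the source of the cancellation arguments in \cite{Kambites09}.

The tools are all standard, and our contribution lies in applying them to the
two commutators. The meaning we give to ``involves'' is the \textit{essential
support} of Antol\'in and Minasyan \cite{Antolin15}, which we handle by means
of commuting retractions, in the manner of Minasyan \cite{Minasyan12}. The
study of supports through a tree attached to each vertex appears in
\cite{Antolin15,Fioravanti24,Minasyan15}; in particular, Fioravanti and Kerr
\cite[Section~2.1]{Fioravanti24} pass from a vertex in the support of an
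element to an axis and its pointwise stabiliser, as we shall. Also close to
our argument is an observation of Casals-Ruiz, Duncan and Kazachkov
\cite[Section~2]{CasalsRuiz20}, who deduce from the Centralizer Theorem that,
over a chordal graph, an element with non-abelian centralizer involves only
pairwise adjacent vertices.

Three sections follow. Section~\ref{sec_basics} fixes notation and recalls
two textbook facts about trees. Section~\ref{sec_groups} contains the proof
of the theorem. In Section~\ref{sec_products} we note that the same proof
deals with any finite number of direct factors, and so yields group analogues
of results which Kambites obtained for monoids.

\section{Graphs, Groups and Trees}\label{sec_basics}

Everything in this section is well known. We include the two short proofs so
that the main theorem will depend on no outside result.

\subsection{Graphs and Graph Groups}

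Our graphs have no loops or multiple edges, and may be infinite. (The graphs
of \cite{Kambites09} have a loop at every vertex, which makes no difference to
the groups.) We write $C_4$ for the four-cycle. Throughout, $\Gamma$ is a
graph with vertex set $V$, and
$$G \ = \ G(\Gamma) \ = \ \langle \ V \mid xy = yx \text{ whenever $x$ and $y$ are adjacent} \ \rangle$$
is its graph group. The \textit{link} $\lk(x)$ of a vertex $x$ is the set of
vertices adjacent to $x$; note that $x \notin \lk(x)$. We write $[g,h]$ for
$ghg^{-1}h^{-1}$, and $g \sim h$ to mean that $g$ and $h$ are conjugate
in $G$.

For $S \subseteq V$, let $G_S$ be the subgroup generated by $S$. Deleting the
generators outside $S$ respects the defining relations, and so gives a
morphism $\rho_S : G \to G$ which has image $G_S$ and fixes $G_S$ pointwise.
Looking at generators, we see that $\rho_S \rho_T = \rho_{S \cap T}$.

\subsection{Commutation Graphs}

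We use the terminology which \cite{Kambites09} adopts from Duncan, Kazachkov
and Remeslennikov. For a graph $\Omega$, a group \textit{satisfies
$\phi(\Omega)$} if one can assign an element to each vertex of $\Omega$ so
that two distinct vertices are adjacent precisely when their elements commute.
Thus $G$ satisfies $\phi(C_4)$ precisely when it has elements $a$, $b$, $c$
and $d$ such that $[a,c] \neq 1$ and $[b,d] \neq 1$, while both $a$ and $c$
commute with both $b$ and $d$.

\subsection{Trees}

The group $G$ is an HNN extension with any chosen vertex as stable letter.
The first fact we need describes the associated Bass--Serre tree
\cite[Section~I.5]{Serre80}.

\begin{proposition}\label{prop_tree}
Let $x \in V$. Then $G$ acts on a tree, without reversing any edge, so that
the vertex stabilisers are conjugates of $A = G_{V \setminus \{x\}}$ and the
edge stabilisers are conjugates of $L = G_{\lk(x)}$.
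\end{proposition}
\begin{proof}
Let $F$ be the free group with a basis element $x_{aL}$ for each coset $aL$
of $L$ in $A$, and let $A$ act on $F$ by permuting the cosets. The assignments
$x \mapsto x_L$ and $x_{aL} \mapsto axa^{-1}$, each together with the identity
on $A$, define mutually inverse morphisms between $G$ and $F \rtimes A$. Now
$F \rtimes A$ acts on the directed Cayley tree of $F$, with $F$ acting by left
multiplication and $A$ by automorphisms. The action is transitive on vertices
and on edges, the vertex $1$ has stabiliser $A$, and the edge from $1$ to
$x_L$ has stabiliser $L$.
\end{proof}

The second fact is due to Tits; see \cite[Section~I.6.4]{Serre80}.

\begin{proposition}\label{prop_axis}
Let $g$ be an automorphism of a tree which fixes no vertex and reverses no
edge. Then the vertices which $g$ moves the least distance form a two-way
infinite line, called the \emph{axis} of $g$, on which $g$ acts as a
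non-trivial translation.
\end{proposition}
\begin{proof}
Let $m \geq 1$ be the least distance, and let $P$ be the path from $p$ to $gp$
for a vertex $p$ attaining it. If $P$ and $gP$ shared an edge, then $g$ would
take the second vertex of $P$ to the last but one. It would then reverse an
edge if $m = 1$, and move a vertex by $m-2$ otherwise. Hence the paths $g^nP$
with $n \in \Z$ fit together to form a line, which $g$ translates by $m$. A
vertex at distance $r$ from this line is moved by $m + 2r$.
\end{proof}

\section{Commutators and $C_4$}\label{sec_groups}

In this section we prove Kambites' theorem. We first attach a set of vertices
to each element of $G$.

\begin{lemma}\label{lem_support}
Let $g \in G$. Among the sets $S \subseteq V$ such that $g$ is conjugate into
$G_S$, there is one, denoted $\esupp(g)$, which is contained in all the
others. If $g$ is a non-trivial commutator, then $\esupp(g)$ contains two
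distinct non-adjacent vertices.
\end{lemma}
\begin{proof}
If $g \sim k \in G_S$ then $\rho_S(g) \sim \rho_S(k) = k \sim g$. Thus
\begin{equation}\label{eq_retract}
g \text{ is conjugate into } G_S \quad \text{if and only if} \quad \rho_S(g) \sim g.
\end{equation}
If this holds for $S$ and for $T$ then it holds for $S \cap T$, since
$\rho_S(\rho_T(g)) \sim \rho_S(g) \sim g$. It holds for some finite set, and
such a set of least size is therefore contained in all the others.

If $g = [a,c] \neq 1$ and $S = \esupp(g)$, then
$[\rho_S(a), \rho_S(c)] = \rho_S(g) \sim g \neq 1$. So $G_S$ is not abelian,
and the vertices in $S$ cannot be pairwise adjacent.
\end{proof}

The set $\esupp(g)$ is the \textit{essential support} of $g$. The next lemma
is all that we need to know about centralizers. It could be read off from
Servatius' theorem, but a direct proof takes only a few lines.

\begin{lemma}\label{lem_link}
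Suppose $b$ and $d$ commute with $g$. Then $\esupp([b,d]) \subseteq \lk(x)$
for every $x \in \esupp(g)$.
\end{lemma}
\begin{proof}
Let $G$ act on the tree which Proposition~\ref{prop_tree} provides for $x$.
Since $x \in \esupp(g)$, the element $g$ is not conjugate into
$G_{V \setminus \{x\}}$. So it fixes no vertex, and by
Proposition~\ref{prop_axis} it has an axis. As $b$ and $d$ commute with $g$,
they preserve this axis. A reflection of a line does not commute with a
non-trivial translation, so both act on the axis as translations. Hence
$[b,d]$ fixes the axis pointwise. In particular it fixes an edge, and so is
conjugate into $G_{\lk(x)}$.
\end{proof}

\begin{theorem}[Kambites \cite{Kambites09}]\label{thm_main}
If $G(\Gamma)$ satisfies $\phi(C_4)$, then $\Gamma$ has an induced subgraph
isomorphic to $C_4$.
\end{theorem}
\begin{proof}
Suppose that $[a,c] \neq 1$ and $[b,d] \neq 1$, and that both $a$ and $c$
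commute with both $b$ and $d$. By Lemma~\ref{lem_support} we may choose
distinct non-adjacent vertices $x, y \in \esupp([a,c])$, and distinct
non-adjacent vertices $s, t \in \esupp([b,d])$. Since $b$ and $d$ commute with
$[a,c]$, Lemma~\ref{lem_link} shows that $s$ and $t$ lie in
$\lk(x) \cap \lk(y)$. Hence $x$, $s$, $y$ and $t$ are distinct, and induce a
four-cycle.
\end{proof}

The consequences drawn in \cite{Kambites09} follow on choosing a non-commuting
pair from each of two direct factors.

\begin{corollary}
If $G(\Gamma)$ contains a direct product of two or more non-commutative groups
or monoids, for example $G(C_4) \cong F_2 \times F_2$, then $\Gamma$ has an
induced subgraph isomorphic to $C_4$.
\end{corollary}

\section{Commutators and $\ol{E_{i,j}}$}\label{sec_products}

Nothing in the proof above depends on there being just two non-commuting
pairs. As in \cite{Kambites09}, let $\ol{E_{i,j}}$ be the graph obtained from
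a complete graph on $i + 2j$ vertices by removing $j$ disjoint edges, so that
$\ol{E_{0,2}} = C_4$ and $G(\ol{E_{i,j}}) \cong \Z^i \times F_2^j$. Kambites
showed that a graph \textit{monoid} satisfies $\phi(\ol{E_{0,j}})$ only if its
graph has an induced copy of $\ol{E_{0,j}}$. His method uses the fact that
projections onto one or two generators separate elements, which fails in
groups. Lemma~\ref{lem_link} serves in its place.

\begin{theorem}\label{thm_products}
Let $(b_1, d_1), \dots, (b_j, d_j)$ be non-commuting pairs in $G$, such that
elements from different pairs commute. Let $H$ be a subgroup which centralizes
all of these elements. Then $\Gamma$ has an induced copy of $\ol{E_{0,j}}$ such
that $H$ embeds in $G_S$, where $S$ is the set of vertices adjacent to every
vertex of the copy.
\end{theorem}
\begin{proof}
For each $k$, use Lemma~\ref{lem_support} to choose distinct non-adjacent
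vertices $s_k$ and $t_k$ in $\esupp([b_k,d_k])$. For $l \neq k$,
Lemma~\ref{lem_link} with $g = [b_l,d_l]$ shows that
$s_k, t_k \in \lk(s_l) \cap \lk(t_l)$. So the chosen vertices induce a copy of
$\ol{E_{0,j}}$.

Now let $h \in H$. Lemma~\ref{lem_link} with $g = h$ shows that every vertex
of $\esupp(h)$ is adjacent to every $s_k$ and $t_k$, so that
$\esupp(h) \subseteq S$. By \eqref{eq_retract} we have $\rho_S(h) \sim h$, and
hence $\rho_S(h) = 1$ only if $h = 1$. Thus $\rho_S$ embeds $H$ in $G_S$.
\end{proof}

Taking $H$ to be trivial gives the group analogue of Kambites' result.

\begin{corollary}
If $G(\Gamma)$ satisfies $\phi(\ol{E_{0,j}})$, then $\Gamma$ has an induced
subgraph isomorphic to $\ol{E_{0,j}}$.
\end{corollary}

One may also take $H = \Z^i$. The subgroup $G_S$ is the graph group of the
subgraph induced by $S$, and it is well known that a graph group contains
$\Z^i$ only if its graph has $i$ pairwise adjacent vertices (see
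\cite[Section~2.1]{Kim13}). So Theorem~\ref{thm_products} shows that
$\Z^i \times F_2^j$ embeds in $G(\Gamma)$ only if $\Gamma$ has an induced copy
of $\ol{E_{i,j}}$. This is the conjecture of Batty and Goda recorded in
\cite{Kambites09}. It is already known, being a case of Katayama's theorem on
complements of linear forests \cite{Katayama16,Katayama17}.

\end{document}
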